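\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\f}{\varphi}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\subg}{\Delta_{\mathrm{SG}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Concentration in unbounded metric spaces by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kontorovich's concentration inequality for Lipschitz
functions on products of metric spaces with finite subgaussian diameter,
with the original constants. Exchanging coordinates between two independent
samples turns the Lipschitz condition into the monotonicity of two functions
on the discrete cube. The theorem then follows from the fact that a product of
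two nonnegative numbers is nonnegative. The proof uses no martingales,
conditional expectations or one-dimensional concentration estimates, and it
yields the integrability of the function along the way. The same argument
covers other Orlicz diameters and arbitrary convex moments.
\end{abstract}

\section{Introduction}
Many generalization bounds rest on the principle that a function of
independent variables, none of which has much influence on it, stays close to
its mean. The most familiar form of this principle is due to
\citet{mcdiarmid89}: if changing the $i$th argument of $\f$ changes its value
by at most $w_i$, then
\begin{equation}
\label{eq:mcd}
\P(|\f-\E\f|>t)\le 2\exp\left(-\frac{2t^2}{\sum_{i=1}^n w_i^2}\right).
\end{equation}
For a $1$-Lipschitz function on an $\ell_1$ product of metric spaces, one takes
$w_i$ to be the diameter of the $i$th space, so (\ref{eq:mcd}) says nothing
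when that space is unbounded. \citet{kontorovich14} showed that, at the price
of a factor of $4$ in the exponent, the diameter may be replaced by the
\emph{subgaussian diameter}, which takes the distribution into account. He
used this to analyze stable learning algorithms with unbounded losses.

The proofs of this result known to us integrate out the coordinates one after
another. They combine an estimate for a single space with a device for passing
to the product. In this note we never integrate $\f$ over only some of its
arguments. We fix two samples, prove one inequality between finite sums, and
take its expectation. The random signs in the definition of the subgaussian
diameter acquire a concrete meaning: they record which coordinates of the two
samples have been exchanged.

\paragraph{Main results.}
Our contribution is a self-contained proof of Theorem~\ref{thm:main}, which is
Theorem~1 of \citet{kontorovich14}. It rests on the following observation. If
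$f$ is a function of signs $\epsilon_i=\pm1$ that changes by at most $r_i$ when
$\epsilon_i$ is flipped, then both functions
$\frac12\sum_i\epsilon_ir_i\pm f(\epsilon)$ are nondecreasing, so a
rearrangement inequality (Lemma~\ref{lem:rearr}) applies to them. The argument
also recovers Kontorovich's bound for other Orlicz diameters and gives a
sharp comparison of convex moments (Theorem~\ref{thm:convex}).

\paragraph{Outline of paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:related} reviews
the earlier proofs and the sources of our ideas. The entire proof is in
Section~\ref{sec:main}. The extensions are in Section~\ref{sec:orlicz}, and
Section~\ref{sec:disc} closes with two questions.

\section{Preliminaries}
\label{sec:prelim}
For $i=1,\ldots,n$, let $(\X_i,\rho_i)$ be a Polish metric space with a Borel
probability measure $\mu_i$. (The topology serves only to make the functions
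below measurable.) Write $\X^n=\X_1\times\cdots\times\X_n$ and
$\mu^n=\mu_1\times\cdots\times\mu_n$. We call $\f:\X^n\to\R$
\emph{$1$-Lipschitz} if
\[
|\f(x)-\f(y)|\le\sum_{i=1}^n\rho_i(x_i,y_i),\qquad x,y\in\X^n.
\]
Throughout, $X$ and $X'$ are independent with law $\mu^n$, and $\f$ inside
$\E$ or $\P$ stands for $\f(X)$.

The \emph{symmetrized distance} $\Xi_i$ is $\rho_i(X_i,X_i')$ multiplied by a
uniform random sign. The $n$ signs are independent of each other and of
$(X,X')$, so $\Xi_1,\ldots,\Xi_n$ are independent. The \emph{subgaussian
diameter} $\subg(\X_i)$ is the least $s\ge0$ such that
\begin{equation}
\label{eq:subg}
\E e^{\lam\Xi_i}\le e^{s^2\lam^2/2},\qquad\lam\in\R,
\end{equation}
and is infinite if there is no such $s$.

A real function on $\cube$ is \emph{nondecreasing} if raising any one
coordinate from $-1$ to $1$ never lowers its value. For
$\delta,\epsilon\in\cube$, we write $\delta\epsilon$ for the coordinatewise
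product.

\section{Related work}
\label{sec:related}
\citet{kontorovich14} expands $\f-\E\f$ into martingale differences. He bounds
the conditional Laplace transform of each difference using Jensen's inequality
and a symmetrization with the hyperbolic cosine, and quotes the integrability
of $\f$ from the literature. The recent generalization of \citet{birrell26}
follows the same route. The most economical version we know replaces the
martingale by the tensorization of the Laplace functional
\citep[Section~1.6]{ledoux01}; see also \citet{alon98}. There one integrates
out a coordinate, checks that the resulting function is again Lipschitz,
applies the one-dimensional estimate, and inducts on $n$. Proofs based on
entropy are given by \citet{maurer21}, with weaker constants, and by
\citet{eshima26}, for functions bounded above.

Products like $\E e^{\lam\f}\,\E e^{-\lam\f}$, which we bound in
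(\ref{eq:product}), go back to \citet{maurer91} and
\citet[Sections~2.1 and~2.4]{talagrand95}. Talagrand's bound for the
distance to a set already involves the factors $\E e^{\lam\Xi_i}$. His
induction, which also proceeds through partial integrals and a one-dimensional
estimate, can be adapted to give (\ref{eq:product}). We therefore claim no
novelty for that inequality, only for its derivation.

The ingredients of the derivation are classical. Exchanging coordinates
between two samples is the symmetrization of \citet{vc71}. Controlling $f$ by
a function $g$ for which $g+f$ and $g-f$ are both nondecreasing is a device of
\citet{newman80}, who used it to bound covariances. Lemma~\ref{lem:rearr} is a
weak form of the correlation inequality of \citet{harris60} and
\citet{kleitman66}; we prove it directly by the two-term exchange familiar from
\citet[Chapter~X]{hlp52}. The convex form of this exchange, used in
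Section~\ref{sec:orlicz}, is in the spirit of \citet{lorentz53}. We are not
aware of an earlier proof of Theorem~\ref{thm:main}, or of (\ref{eq:mcd}), that
combines these ingredients.

\section{Concentration via rearrangement}
\label{sec:main}
\begin{theorem}[\citealp{kontorovich14}]
\label{thm:main}
Suppose that $\sigma^2=\sum_{i=1}^n\subg^2(\X_i)$ is finite and that
$\f:\X^n\to\R$ is $1$-Lipschitz. Then $\E|\f|<\infty$ and
\[
\P(|\f-\E\f|>t)\le2\exp\left(-\frac{t^2}{2\sigma^2}\right),\qquad t>0.
\]
\end{theorem}
When $\sigma=0$, the right-hand side is read as $0$. The proof needs one fact
about finite sums.

\begin{lemma}
\label{lem:rearr}
If $A,B:\cube\to\R$ are nondecreasing, then
\[
\sum_\epsilon A(\epsilon)B(-\epsilon)\le\sum_\epsilon A(\epsilon)B(\epsilon).
\]
\end{lemma}
\begin{proof}
It suffices to show that $T(\delta)=\sum_\epsilon A(\epsilon)B(\delta\epsilon)$
is nondecreasing. Pair up the terms that differ only in $\epsilon_i$. Within a
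pair, $A$ takes values $a_-\le a_+$ and $B$ takes values $b_-\le b_+$, indexed
by the $i$th coordinate of the argument. Raising $\delta_i$ turns
$a_+b_-+a_-b_+$ into $a_+b_++a_-b_-$, a gain of $(a_+-a_-)(b_+-b_-)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lam>0$ and a realization of $(X,X')$. For $\epsilon\in\cube$, let
$X^\epsilon$ have $i$th coordinate $X_i$ if $\epsilon_i=1$ and $X_i'$ if
$\epsilon_i=-1$, and put $S(\epsilon)=\sum_i\epsilon_i\rho_i(X_i,X_i')$.
Raising $\epsilon_i$ adds $\rho_i(X_i,X_i')$ to $S(\epsilon)/2$ and changes
$\f(X^\epsilon)$ by at most that much. Hence
\begin{equation}
\label{eq:uv}
u(\epsilon)=\tfrac12S(\epsilon)+\f(X^\epsilon)
\quad\text{and}\quad
v(\epsilon)=\tfrac12S(\epsilon)-\f(X^\epsilon)
\end{equation}
are nondecreasing. Since $S(-\epsilon)=-S(\epsilon)$, Lemma~\ref{lem:rearr}
with $A=e^{\lam u}$ and $B=e^{\lam v}$ reads
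\begin{equation}
\label{eq:pointwise}
\sum_\epsilon e^{\lam(\f(X^\epsilon)-\f(X^{-\epsilon}))}
\le\sum_\epsilon e^{\lam S(\epsilon)}.
\end{equation}
Now divide by $2^n$ and take expectations. For each $\epsilon$, the pair
$(X^\epsilon,X^{-\epsilon})$ has the same law as $(X,X')$, and so
\begin{equation}
\label{eq:product}
\E e^{\lam\f}\;\E e^{-\lam\f}
\le\prod_{i=1}^n\E e^{\lam\Xi_i}
\le e^{\sigma^2\lam^2/2}.
\end{equation}
Both factors on the left are positive, hence both are finite, and therefore
$\E|\f|<\infty$. Subtracting a constant, we may assume that $\E\f=0$. Each
factor is then at least $1$, because $e^x\ge1+x$, so each is at most
$e^{\sigma^2\lam^2/2}$. Markov's inequality gives
$\P(|\f|>t)\le2e^{\sigma^2\lam^2/2-\lam t}$. Take $\lam=t/\sigma^2$, or let
$\lam\to\infty$ if $\sigma=0$.
\end{proof}

It is instructive to set this beside the earlier arguments. For $n=1$,
(\ref{eq:pointwise}) is exactly the hyperbolic cosine inequality used by
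Kontorovich. Since it holds for every $n$, nothing remains to be tensorized.
The partial averages of $\f$ disappear, and with them the need to check that
they are finite and Lipschitz, the use of Jensen's inequality at every
coordinate, and the induction over products of spaces. The only step that
still goes coordinate by coordinate is Lemma~\ref{lem:rearr}, which involves
neither the metrics nor the measures.

The first inequality in (\ref{eq:product}) cannot be improved. Take $\X_i=\R$
with the usual metric and any $\mu_i$, and let $\f(x)=\sum_ix_i$. Then
$X_i-X_i'$ has the same law as $\Xi_i$, so equality holds for every $\lam$.

\section{Other Orlicz diameters and convex moments}
\label{sec:orlicz}
The subgaussian hypothesis entered only through the second inequality in
(\ref{eq:product}). Suppose instead that, for some $p>1$ and some $a_i>0$, we
have $\E e^{\lam\Xi_i}\le e^{(a_i|\lam|)^p/p}$ for all $i$ and $\lam$. Put
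$a=(\sum_ia_i^p)^{1/p}$. The same proof gives
$\P(|\f-\E\f|>t)\le2e^{(a\lam)^p/p-\lam t}$, and the choice
$\lam=(t/a^p)^{1/(p-1)}$ yields
\[
\P(|\f-\E\f|>t)\le
2\exp\left(-\frac{p-1}{p}\left(\frac ta\right)^{p/(p-1)}\right).
\]
This is Theorem~4 of \citet{kontorovich14}.

In fact, the exponential may be replaced by any nonnegative convex function,
with no assumption on the tails. Related comparisons under boundedness
conditions were obtained with martingales by \citet{pinelis06}.

\begin{theorem}
\label{thm:convex}
If $\f:\X^n\to\R$ is $1$-Lipschitz and $\psi:\R\to[0,\infty)$ is convex, then
\[
\E\psi\big(\f(X)-\f(X')\big)\le\E\psi\Big(\sum_{i=1}^n\Xi_i\Big).
\]
If $\E|\f|<\infty$, the same bound holds for $\E\psi(\f-\E\f)$.
\end{theorem}
\begin{proof}
With $u,v$ as in (\ref{eq:uv}), let
$T(\delta)=\sum_\epsilon\psi(u(\epsilon)+v(\delta\epsilon))$. Pair the terms as
in Lemma~\ref{lem:rearr}, with $a_\pm$ and $b_\pm$ now denoting the values of
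$u$ and $v$. Raising $\delta_i$ changes the contribution of a pair by
\[
\big[\psi(a_++b_+)-\psi(a_++b_-)\big]-\big[\psi(a_-+b_+)-\psi(a_-+b_-)\big].
\]
This is nonnegative, because the increment of a convex function over an
interval does not decrease when the interval is shifted to the right. Thus
$T(-1,\ldots,-1)\le T(1,\ldots,1)$, that is,
\[
\sum_\epsilon\psi\big(\f(X^\epsilon)-\f(X^{-\epsilon})\big)
\le\sum_\epsilon\psi(S(\epsilon)).
\]
Dividing by $2^n$ and taking expectations proves the first claim. The second
follows from the first by Jensen's inequality in $X'$.
\end{proof}
Sums of real random variables again give equality in the first claim.

\section{Discussion}
\label{sec:disc}
We have derived concentration in terms of the subgaussian diameter from a
single inequality between finite sums. Two matters are left open by this
approach.
\begin{itemize}
\item[(i)]
Like the original proof, ours does not recover the constant of (\ref{eq:mcd})
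for bounded spaces. We bound the product $\E e^{\lam\f}\,\E e^{-\lam\f}$ and
then discard one of its factors. Is there a rearrangement argument that treats
a single factor and gives McDiarmid's constant?
\item[(ii)]
Independence is what allows us to exchange coordinates without changing the
law of $(X,X')$. Our argument therefore does not give the extension to mixing
processes in \citet{kontorovich14}. Since (\ref{eq:pointwise}) holds for every
pair of points, one may ask whether approximate invariance under exchanges
would be enough.
\end{itemize}

\end{document}
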